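**Positive Currents on Normal Limits of Class C Manifolds**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let compact complex manifolds of Fujiki's class 𝒞 degenerate to an irreducible normal space X₀, with no further condition on its singularities. We show that a C^∞ family of real classes on the total space, pseudo-effective on the smooth fibres, specialises to a pseudo-effective class on any resolution of X₀ with no loss of volume. The limit class contains a closed positive current whose absolutely continuous Monge–Ampère measure dominates any prescribed volume form of the limiting mass. The classes need be neither rational nor constant. When the limiting volume is positive and the resolution has the bounded mass property, X₀ is in class 𝒞.

## 1. Introduction

Throughout, π : 𝒳 → Δ is a proper flat holomorphic map onto a disc, with fibres X_t of dimension n ≥ 2. We assume that X_t is a connected manifold for t ≠ 0 and that **X₀ is irreducible and normal**. We fix a resolution μ : Y → X₀. A *family of classes* is a C^∞ map a from Δ to a finite-dimensional subspace of H²(𝒳, ℝ), and a_t denotes the restriction of a(t) to X_t.

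For smooth families, Popovici [Pop09], [Pop10] proved that limits of projective, and then of Moishezon, manifolds are Moishezon. He proposed a two-step approach to the conjecture that limits of class 𝒞 manifolds are in class 𝒞:

1. Find on the limit a closed positive (1,1)-current T whose absolutely continuous part satisfies ∫T_acⁿ > 0.
2. Upgrade T to a Kähler current by a transcendental Morse inequality.

We carry out the first step, with the full limiting volume, for singular limits and transcendental classes.

**Theorem 1.1.** *Suppose that, for every t ≠ 0, X_t is in class 𝒞 and a_t is pseudo-effective. Then μ\*a₀ contains a closed positive (1,1)-current, and*

v := limsup_{t→0} vol(a_t)

*is finite. If v > 0, then for every smooth volume form Ω > 0 on Y of mass v there is a closed positive (1,1)-current T in the class μ\*a₀ with*

T_acⁿ ≥ Ω *almost everywhere.*

Recall that Y has the *bounded mass property* if, for a Hermitian metric ω, the integrals ∫(ω + dd^cφ)ⁿ are bounded over all smooth φ with ω + dd^cφ > 0. Surfaces, threefolds with a pluriclosed metric, and manifolds with a metric satisfying dd^cω = dd^cω² = 0 all have it.

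By [BGL25, Corollary 3.23], such a manifold is in class 𝒞 once it carries a closed positive current of positive non-pluripolar mass. That mass is at least ∫T_acⁿ, so we obtain the following.

**Corollary 1.2.** *If, in Theorem 1.1, v > 0 and Y has the bounded mass property, then X₀ is in class 𝒞.*

These results fall short of the conjecture in two ways. The family of classes is assumed rather than constructed. The second step, in general a conjecture of Boucksom [Bou02], is only quoted under the bounded mass property, which can fail [XZ26].

At this level of generality, some hypothesis on the classes is necessary. An Inoue–Hirzebruch surface with one cycle contracted to a smoothable cusp is a normal limit of rational surfaces [Loo81], and it is not in class 𝒞.

Singular limits of Moishezon manifolds are the subject of conjectures of Kollár [Kol22]. For smooth families, the class 𝒞 conjecture is known when the fibres are Kähler with vanishing first Chern class [Li26], [LS26]. Mass bounds for C^∞ families of classes appear in [LS26, Lemma 1.3], following work of Rao and of Li. Those bounds, like Popovici's, use a smooth family of Gauduchon metrics, which a singular X₀ does not provide. We keep the idea, due to Rao and Li, of averaging over the argument of t, and apply it to Čech cocycles on 𝒳.

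Our main tool is Demailly's Morse infimum. For a real (1,1)-form u, write u₊ⁿ for the top-degree form equal to uⁿ where u > 0 and to 0 elsewhere. For a smooth closed real (1,1)-form θ on a compact complex manifold, put

V(θ) := inf_f ∫(θ + dd^c f)₊ⁿ,

where f runs over smooth real functions. Where the ∂∂̄-lemma holds, V(θ) depends only on the de Rham class of θ.

**Proposition 1.3.** *Suppose that, for every t ≠ 0, the ∂∂̄-lemma holds on X_t and a_t contains a closed positive (1,1)-current. Then μ\*a₀ is represented by a smooth closed real (1,1)-form θ whose Bott–Chern class is pseudo-effective and which satisfies*

V(θ) ≥ limsup_{t→0} V(a_t).

*Deduction of Theorem 1.1.* Class 𝒞 manifolds satisfy the ∂∂̄-lemma, and vol(a_t) ≤ V(a_t) by an inequality of Demailly (see [LMMQ26, (0.9)]). Hence v ≤ V(θ) < ∞. It remains to construct T when v > 0. The argument combines a trace equation, as in [LMMQ26], with Tosatti's version [Tos26, Proposition 2.3] of Lamari's duality [Lam99]. We give it in full because Y is not known to be Kähler.

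Let g be a Gauduchon metric on Y and put h = (Ω/gⁿ)^{1/n}. The image of f ↦ dd^c f ∧ g^{n−1} consists of the top-degree forms of integral zero. So we can solve

(θ + dd^c f) ∧ g^{n−1} = c h gⁿ, where c = ∫θ ∧ g^{n−1} / ∫h gⁿ.

The inequality of arithmetic and geometric means gives (θ + dd^c f)₊ⁿ ≤ max(c,0)ⁿ Ω. Since V(θ) ≥ v = ∫Ω, we get c ≥ 1. Thus

∫θ ∧ g^{n−1} ≥ ∫(hg) ∧ g^{n−1}, and (hg)ⁿ = Ω.  (1)

Let 𝒫 be the set of positive (1,1)-currents S, closed or not, with S_acⁿ ≥ Ω. It is convex because det^{1/n} is concave, and weakly closed by [Bou02, Proposition 2.1]. Let 𝒜 be the affine space of currents θ + dd^c u, with u a real distribution. It is weakly closed because Bott–Chern cohomology is finite-dimensional.

Fix a Gauduchon metric ω. The functional S ↦ ∫S ∧ ω^{n−1} is constant on 𝒜 and has compact sublevel sets in 𝒫. So, near any point, 𝒫 − 𝒜 agrees with the difference of a compact set and a closed set. Hence 𝒫 − 𝒜 is closed.

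Suppose that 𝒫 ∩ 𝒜 is empty. The Hahn–Banach theorem gives a smooth real (n−1,n−1)-form σ and a number δ > 0 such that

∫(S − θ − dd^c u) ∧ σ ≥ δ for all S ∈ 𝒫 and all u.

Varying u gives dd^cσ = 0. Adding arbitrary positive currents to S gives σ ≥ 0. For ε > 0 we can therefore write σ + εω^{n−1} = g^{n−1} with g a Gauduchon metric. For small ε and every S ∈ 𝒫,

∫(S − θ) ∧ g^{n−1} ≥ δ − ε∫θ ∧ ω^{n−1} > 0.

Taking S = hg contradicts (1). So 𝒫 ∩ 𝒜 is non-empty, and any of its elements is the required current. □

## 2. Proof of Proposition 1.3

The classes a(t) are bounded, but their (1,1)-representatives on X_t could blow up as t → 0. This may happen if R²π_*𝒪 has torsion at the origin, and no Hodge theory on X₀ is available to exclude such torsion. We will show that positivity prevents the blow-up.

We shrink Δ freely. Put Σ = Sing X₀. By flatness, π is a submersion off Σ.

On a reduced complex space, let 𝒫ℋ be the sheaf of imaginary parts of holomorphic functions. There is an exact sequence

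0 → ℝ → 𝒪 → 𝒫ℋ → 0,  (2)

whose second map ℓ is a non-zero real multiple of Im. If a cocycle of 𝒫ℋ is written as p_i − p_k with the p_i smooth, the forms dd^c p_i glue. We normalise ℓ so that, on a manifold, the de Rham class of this form is the image of the cocycle under the connecting map of (2).

### 2.1. Representatives of the classes a_t

By Grauert's theorem, M := (R²π_*𝒪_𝒳)₀ is a finite module over 𝒪₀ = ℂ{t}. Let e₁, …, e_b ∈ H²(𝒳, ℝ) be a basis of a subspace containing the values of a. Their images in M define a map χ : 𝒪₀^b → M.

The preimage 𝒱 of the torsion submodule of M is a direct summand of 𝒪₀^b, so it defines a holomorphic subbundle near 0. For small t ≠ 0, base change holds and 𝒱(t) is the kernel of ℂ^b → H²(X_t, 𝒪). Since a_t has type (1,1), we have a(t) ∈ 𝒱(t). By continuity this also holds at t = 0.

By the theorem on elementary divisors, there are a basis v₁, …, v_r of 𝒱 and integers N_j ≥ 0 with

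ker χ = ⊕_j t^{N_j} 𝒪₀ v_j.  (3)

Write a(t) = Σ_j u_j(t) v_j(t). The coefficients u_j are complex-valued C^∞ functions near 0.

Represent the e_k by real Čech cocycles on a finite cover (U_i) of a neighbourhood of X₀. The v_j then become holomorphic 2-cocycles. After refining the cover, there are holomorphic 1-cochains b_j with

δb_j = t^{N_j} v_j.

If N_j ≥ 1, the restriction of b_j to X₀ is a cocycle. Denote its class by β_j ∈ H¹(X₀, 𝒪).

**Lemma 2.1.** *No non-trivial complex linear combination of the β_j lies in the image of H¹(X₀, ℝ).*

*Proof.* Let ∂ : H¹(X₀, 𝒪) → M be the connecting map for multiplication by t on 𝒪_𝒳. Then ∂β_j = t^{N_j−1}χ(v_j), and these elements are linearly independent over ℂ by (3). On the other hand, every class in H¹(X₀, ℝ) extends to a neighbourhood of X₀, so its image in H¹(X₀, 𝒪) is killed by ∂. □

Fix a smooth partition of unity (ρ_k) subordinate to the cover. For w ∈ ℂ^r put

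c(w) = Σ_j w_j b_j,  p_i(w) = Σ_k ρ_k ℓ(c(w)_{ik}).

The functions p_i(w) are smooth on U_i and ℝ-linear in w.

Call a pair (t, w) *admissible* if ℓ(c(w)) is a cocycle on X_t. This is a closed condition. For an admissible pair we have p_i(w) − p_k(w) = ℓ(c(w)_{ik}) on X_t, so the forms dd^c p_i(w) glue to a form θ(t, w) on X_t.

For t ≠ 0 put

w_j(t) = u_j(t)/t^{N_j}.

On X_t, the coboundary of c(w(t)) is the real cocycle representing a_t. So (t, w(t)) is admissible and θ(t, w(t)) represents a_t. By the ∂∂̄-lemma, its Bott–Chern class is pseudo-effective.

### 2.2. Limits of pseudo-effective classes

**Lemma 2.2.** *Let (t_k, w_k) → (0, w) be admissible pairs with t_k ≠ 0. If each θ_k := θ(t_k, w_k) is pseudo-effective, then so is μ\*θ(0, w).*

*Proof.* Choose θ_k-plurisubharmonic functions ψ_k with sup ψ_k = 0. We claim that there are a compact set K ⊂ 𝒳 ∖ Σ and a constant C such that, along a subsequence,

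sup_{K ∩ X_{t_k}} ψ_k ≥ −C.  (4)

We may assume that maximum points x_k of ψ_k converge to some x ∈ X₀. The claim is clear if x ∉ Σ.

Suppose x ∈ Σ. Choose holomorphic functions z = (z₁, z′), vanishing at x, such that (z, π) is a finite map from a Stein neighbourhood of x, contained in some U_i, to a neighbourhood of 0 in ℂⁿ × Δ. The image of Σ under z is a proper analytic subset. After a linear change of z, it misses the set {|z₁| = s, |z′| ≤ s′} for suitable small s, s′ > 0. Let K be the preimage of

{|z₁| = s, |z′| ≤ s′, |t| ≤ s′}.

It is compact and disjoint from Σ.

For large k, the point x_k lies on the analytic curve {z′ = z′(x_k), π = t_k}. The part of this curve with |z₁| ≤ s is compact and has its boundary in K. Apply the maximum principle to the plurisubharmonic function ψ_k + p_i(w_k) on it. The functions p_i(w_k) are uniformly bounded there, so (4) follows.

Near a point of X₀ ∖ Σ the family is a holomorphic product. In such a chart, a subsequence of the ψ_k either converges in L¹_loc or tends to −∞ locally uniformly. The identifications of the fibres given by two charts differ by biholomorphisms tending to the identity, so these limits agree on overlaps.

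The set X₀ ∖ Σ is connected, and (4) excludes the limit −∞. We obtain a θ(0, w)-plurisubharmonic function ψ ≤ 0 on X₀ ∖ Σ. Being bounded above, ψ ∘ μ extends across the analytic set μ⁻¹(Σ). □

**Lemma 2.3.** *We have μ_*𝒫ℋ_Y = 𝒫ℋ_{X₀}.*

*Proof.* Let u be pluriharmonic near a fibre F of μ. This fibre is compact, and it is connected because X₀ is normal. So u is constant on F, and we may assume that it vanishes there.

Near each point of F write u = Im h with h holomorphic. Then h is real on F, hence locally constant on F. Normalise h to vanish on F. This determines its germ, so the local functions glue near F. By normality, the resulting function descends to X₀. □

### 2.3. The representatives stay bounded

**Lemma 2.4.** *The functions w_j(t) are bounded near 0.*

*Proof.* Let ord u_j ∈ ℕ ∪ {∞} be the order of the Taylor series of u_j at 0, and put

d = max_j (N_j − ord u_j).

If d ≤ 0, the lemma holds. Suppose d ≥ 1. Taylor's formula gives limits

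P_j(φ) = lim_{s→0⁺} s^d w_j(se^{iφ}).

If N_j − ord u_j < d, then P_j = 0. This is so in particular when N_j = 0. Otherwise P_j(φ) is e^{−iN_jφ} times a non-zero homogeneous polynomial of degree N_j − d in e^{iφ} and e^{−iφ}. All its frequencies are then at most −d. Hence P = (P_j) is not identically zero, and

∫₀^{2π} P(φ) dφ = 0.  (5)

Admissibility and pseudo-effectivity are preserved when w is multiplied by a positive number. By Lemma 2.2, the form μ\*θ(0, P(φ)) is therefore pseudo-effective for every φ.

Fix a Gauduchon metric ω on Y and put

m(φ) = ∫_Y μ\*θ(0, P(φ)) ∧ ω^{n−1}.

This function is continuous and non-negative. It is ℝ-linear in P(φ), so its mean is zero by (5). Thus m ≡ 0.

It follows that, for every φ, a positive current in the Bott–Chern class of μ\*θ(0, P(φ)) has mass zero. So μ\*θ(0, P(φ)) + dd^cψ = 0 for some function ψ. The functions μ\*p_i(P(φ)) + ψ are then pluriharmonic, and by Lemma 2.3 they descend to X₀. They show that ℓ(c(P(φ))) is trivial in H¹(X₀, 𝒫ℋ).

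By (2), the class Σ_j P_j(φ)β_j comes from H¹(X₀, ℝ). Lemma 2.1 now gives P(φ) = 0 for every φ, a contradiction. □

**Conclusion 2.5.** *Every sequence of non-zero parameters tending to 0 has a subsequence (t_k) along which w(t_k) converges to some w⁰. The forms θ_k = θ(t_k, w(t_k)) and θ₀ = θ(0, w⁰) have local potentials p_i(w(t_k)) and p_i(w⁰) on 𝒳, and the former converge smoothly to the latter. The form μ\*θ₀ is pseudo-effective and represents μ\*a₀.*

Pseudo-effectivity is Lemma 2.2. For the last assertion, Lemma 2.4 gives u_j(0) = 0 whenever N_j ≥ 1. Hence, on X₀,

δc(w⁰) = Σ_{N_j=0} u_j(0) v_j(0) = a(0).

### 2.4. End of proof of Proposition 1.3

Choose the sequence in Conclusion 2.5 so that V(a_{t_k}) tends to L := limsup_{t→0} V(a_t), and put θ = μ\*θ₀. We must prove that

∫_Y (θ + dd^c f)₊ⁿ ≥ L  (6)

for every smooth real function f on Y.

The integral in (6) is unchanged under pull-back by a modification. So we may assume that D = μ⁻¹(Σ) is a divisor. Enlarging D after a further modification, we may assume that it has simple normal crossings and that μ maps Y ∖ D isomorphically onto an open subset of X₀ ∖ Σ.

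*Step 1: f vanishes near D.* Then f is a smooth function with compact support in X₀ ∖ Σ. Extend it to a smooth function F with compact support in 𝒳 ∖ Σ. By definition,

V(a_{t_k}) ≤ ∫_{X_{t_k}} (θ_k + dd^c F)₊ⁿ.  (7)

The map u ↦ u₊ⁿ is continuous. So, in product charts off Σ, the integrands in (7) converge locally uniformly to (θ₀ + dd^c f)₊ⁿ.

By Conclusion 2.5, they are also bounded by Cγⁿ, where γ is a smooth Hermitian form on 𝒳. Since π is flat and X₀ is reduced, the integration currents [X_t] converge to [X₀]. The measure γⁿ on X₀ does not charge Σ. Hence a small neighbourhood of Σ contributes arbitrarily little to (7), uniformly for large k. Passing to the limit gives (6).

*Step 2: f is arbitrary.* Let s_D be the canonical section of 𝒪(D), with a smooth metric scaled so that λ := −log|s_D|² ≥ 1. Let η be a smooth function equal to 1 on (−∞, 1] and to 0 on [2, ∞). For τ ≥ 1 put

f_τ = η(λ/τ) f.

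This function vanishes near D, so it satisfies (6) by Step 1.

Off D, the form dd^cλ is bounded. The derivatives of η(λ/τ) are supported where τ ≤ λ ≤ 2τ. Estimating the cross terms by the Cauchy–Schwarz inequality, we find a constant C, independent of τ, such that

θ + dd^c f_τ ≤ C(ω + λ⁻² dλ ∧ d^cλ) on Y ∖ D.

Therefore

(θ + dd^c f_τ)₊ⁿ ≤ Cⁿ(ωⁿ + n λ⁻² dλ ∧ d^cλ ∧ ω^{n−1}).

The right-hand side is integrable. Indeed, where D = {z₁⋯z_p = 0}, its density is at most a constant times 1 + Σ_i |z_i|⁻²(log|z_i|)⁻².

On each compact subset of Y ∖ D we have f_τ = f for large τ. Dominated convergence now gives (6) for f. This proves Proposition 1.3. □
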